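\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Cab}{\mathcal C}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the cabinets of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a binary form of degree $d$ can have $\lceil d/2\rceil$
different Waring ranks over the subfields of $\CC$, which is the largest
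possible number; no form with more than three ranks was known.
We determine the largest set of ranks with given minimum and maximum, and
we prove that, as $d$ grows, almost all integral forms have linearly many ranks.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition of a binary form as a sum of powers goes back to
Sylvester, and the length of the shortest decomposition depends on the field
of scalars. If $f$ has degree $d$ and coefficients in a field $K$, its
\emph{rank over $K$}, denoted by $\rk_K(f)$, is the least $r$ such that
$f=\sum_{j=1}^r c_j\ell_j^d$ with $c_j\in K$ and $\ell_j$ linear forms over $K$.

Two fields are well understood. Over $\CC$ the rank is computed by
Sylvester's algorithm, see \cite{CS}. Over $\RR$ every integer between
$\frac{d+1}2$ and $d$ is the rank on some open set \cite{Bl}, and for
$d\ge3$ the forms of rank $d$ are those with only real roots, other than the
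$d$-th powers \cite{CR,CO,BlS}.

In this paper the form is fixed and the field varies. Following Reznick
\cite{Re}, the \emph{cabinet} $\Cab(f)$ is the set of the ranks of $f$ over
the subfields of $\CC$ that contain its coefficients. Reznick proved that two
distinct elements of a cabinet have sum at least $d+2$, so that a cabinet has
at most $\lceil d/2\rceil$ elements. He listed the cabinets in degrees $3$ and
$4$, and he found a quintic with cabinet $\{3,4,5\}$. In \cite[Section~6]{Re}
he asked how many different ranks a form can have, and whether cabinets are
subject to further restrictions.

Reznick and Tokcan \cite{RT} constructed forms with three different ranks in
every degree $d\ge5$, by comparing $\RR$ with two cyclotomic fields, and
pointed out that no form with more than three ranks was known in any degree.
The forms of complex rank $3$ are studied in \cite{To}. The difficulty lies in
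the intermediate ranks: a lower bound for $\rk_K(f)$ says that a certain linear
system has no member that splits over $K$, which is a Diophantine statement.

We answer both questions. The bound $\lceil d/2\rceil$ is attained in every
degree, by a form with integer coefficients whose rank drops along a tower
of number fields. More precisely, for any admissible minimum and maximum, the
whole set of ranks allowed by Reznick's inequality is a cabinet. On the other
hand there is a further restriction: if the smallest rank $r$ is at most
$\frac{d+1}2$, then the next one, if any, is exactly $d+2-r$. The construction
is elementary. It assigns a prime to each rank, and it forces that rank by
prescribing the apolar ideal modulo the prime. We do not obtain a complete list
of all cabinets, since we cannot exclude gaps among the higher ranks; see
Remark~\ref{rem:gaps}.

Section~\ref{sec:prelim} recalls the known results and proves the local
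criterion used throughout. The main results are Theorem~\ref{thm:main} in
Section~\ref{sec:main}, which constructs the cabinets, and
Theorem~\ref{thm:next} in Section~\ref{sec:next}, which gives the new
restriction. In Section~\ref{sec:random} we show that large cabinets are the
rule: as $d\to\infty$, almost all integral forms have at least $d/8-O(1)$
different ranks, and rank $d-O(\sqrt{\log d})$ over $\QQ$.
Section~\ref{sec:comp} works out by hand a form of degree $7$ with four ranks.

\section{Relative ranks of binary forms}\label{sec:prelim}

From now on $d\ge3$. The cases $d\le2$ are trivial, as the rank is then
independent of the field.

\subsection{Apolarity}
To a form $f=\sum_{i=0}^d\binom di a_ix^{d-i}y^i$ we associate the linear
functional $\lambda=\lambda_f$ on the forms of degree $d$ in $u,v$ given by
$\lambda(u^{d-i}v^i)=a_i$. The form $(\alpha x+\beta y)^d$ corresponds to the
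evaluation at $(\alpha,\beta)$. Functionals make sense over any field $k$, and
we shall use them over finite fields.

The \emph{apolar ideal} $\lambda^\perp\subset k[u,v]$ contains all the forms of
degree greater than $d$, and in degree $t\le d$ it is
\[
(\lambda^\perp)_t=\{G\in k[u,v]_t:\ \lambda(GH)=0
\text{ for all }H\in k[u,v]_{d-t}\}.
\]
This is the kernel of the Hankel matrix $H_t(\lambda)=(a_{i+j})$, of size
$(d-t+1)\times(t+1)$. We write $f^\perp$ for $\lambda_f^\perp$. If
$\lambda\ne0$, the quotient by $\lambda^\perp$ is Gorenstein of codimension two,
hence a complete intersection. This gives the following classical result, see
\cite[Theorem~1.44 and Appendix~A]{IK}.

\begin{proposition}\label{prop:ci}
Let $\lambda\neq0$ be a functional over any field. Then $\lambda^\perp$ is
generated by two coprime forms $g,h$ of degrees $e\le e'$ with $e+e'=d+2$.
Any two coprime elements of $\lambda^\perp$ whose degrees have sum $d+2$
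generate it.
\end{proposition}

In particular, every element of $\lambda^\perp$ of degree less than $e'$ is a
multiple of $g$.

A nonzero form is \emph{split} over $k$ if it is a product of linear forms
over $k$, and \emph{simply split} if in addition its factors are pairwise
non-proportional.

\begin{lemma}[{Sylvester; see \cite[Theorem~2.1 and Corollary~2.2]{Re}}]
\label{lem:syl}
Let $K\subseteq\CC$ be a field, let $f\in K[x,y]_d$ and let $1\le t\le d$. Then
$\rk_K(f)\le t$ if and only if $(f^\perp)_t$ contains a form that is simply
split over $K$.
\end{lemma}

We often set $u=1$ and $v=z$, and identify a monic polynomial of degree $n$ in
$z$ with a form of degree $n$. We also use the fact that, over any field, the
evaluations at $d+1$ or fewer distinct points are linearly independent
functionals.

\subsection{Cabinets}
Let $f\ne0$, and let $E_f$ be the field generated by its coefficients. The
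smallest element of $\Cab(f)$ is $\rk_\CC(f)$ and the largest is
$\rk_{E_f}(f)$. Call a pair of integers $(r,b)$ \emph{admissible} if
$1\le r\le b\le d$ and either $r=b$ or $r+b\ge d+2$. For such a pair put
\[
S_d(r,b)=\{r\}\cup\{t\in\ZZ:\ \max(r,\,d+2-r)\le t\le b\}.
\]
The known restrictions can be stated as follows.

\begin{proposition}[{\cite[Corollary~4.3, Theorem~4.10 and Corollary~5.1]{Re}}]
\label{prop:rez}
Let $f\neq0$ have degree $d$, and let $r$ and $b$ be the smallest and the largest
element of $\Cab(f)$. Then $(r,b)$ is admissible and $\Cab(f)\subseteq S_d(r,b)$.
In particular $|\Cab(f)|\le\lceil d/2\rceil$.
\end{proposition}

\subsection{Reduction modulo a prime}
Over $\RR$, ranks are studied by means of two facts: simple real roots survive a
small perturbation, and a limit of forms with only real roots has only real
roots; see for instance \cite{Bl,BrS}. The next lemma uses their $p$-adic
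counterparts.

Let $p$ be a prime, and let $f$ be a rational form whose coefficients $a_i$ lie
in the local ring $\ZZ_{(p)}$. Denote by $\bar\lambda$ the reduction of
$\lambda_f$ modulo $p$. For an integer $t$ with $\frac{d+2}2\le t\le d$,
consider the conditions
\begin{itemize}
\item[$(\mathrm A_{p,t})$] no form of degree $t-1$ in $\bar\lambda^\perp$ is
split over $\FF_p$;
\item[$(\mathrm B_{p,t})$] some form of degree $t$ in $\bar\lambda^\perp$ is
simply split over $\FF_p$.
\end{itemize}

\begin{lemma}\label{lem:local}
Assume $(\mathrm A_{p,t})$.
\begin{enumerate}
\item We have $\rk_K(f)\ge t$ for every number field $K$ that embeds in $\QQ_p$.
\item If $(\mathrm B_{p,t})$ holds too, then $(f^\perp)_t$ contains a rational
form that is simply split over $\QQ_p$, and $t\in\Cab(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\rk_K(f)\le t-1$, then $f^\perp$ contains a form of degree $t-1$ that is
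split over $K$, and hence over $\QQ_p$. Rescale each linear factor so that it
has coefficients in $\ZZ_p$, not both divisible by $p$. The reduction of the
product is a split element of $\bar\lambda^\perp$, against $(\mathrm A_{p,t})$.

(2) By $(\mathrm A_{p,t})$ we have $\bar\lambda\ne0$. Let $\bar g,\bar h$ be
generators of $\bar\lambda^\perp$ with $\deg\bar g\le\deg\bar h$, and let
$\bar G$ be the form given by $(\mathrm B_{p,t})$. We claim that the rows of
$H_t(\bar\lambda)$ are linearly independent. A relation among them is a nonzero
element of $\bar\lambda^\perp$ of degree $d-t$. If there is one, then
$\deg\bar g\le d-t<t$ and $\deg\bar h\ge t+2$. Hence $\bar g$ divides $\bar G$
and is split. Multiplying it by linear forms, we contradict $(\mathrm A_{p,t})$.

By the claim, $H_t(\lambda_f)$ is a surjective map of free $\ZZ_{(p)}$-modules,
so its kernel maps onto the kernel of $H_t(\bar\lambda)$. Lift $\bar G$ to a
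rational form $G\in f^\perp$. By Hensel's lemma $G$ is simply split over
$\QQ_p$. Thus the splitting field $K$ of $G$ embeds in $\QQ_p$, and
$\rk_K(f)=t$ by (1) and Lemma~\ref{lem:syl}.
\end{proof}

\section{Forms with prescribed cabinet}\label{sec:main}

Our first result says that Proposition~\ref{prop:rez} is sharp for every choice
of $r$ and $b$.

\begin{theorem}\label{thm:main}
For every admissible pair $(r,b)$ there is a form $f\in\ZZ[x,y]$ of degree $d$ with
\[
\Cab(f)=S_d(r,b).
\]
Moreover, there are Galois number fields $K_t$, for $t\in S_d(r,b)$, such that
$K_b=\QQ$, $K_t\subset K_s$ for $t>s$, and $\rk_{K_t}(f)=t$.
\end{theorem}

Taking $r=\lceil d/2\rceil$ and $b=d$ we obtain:

\begin{corollary}\label{cor:max}
The maximum number of different ranks of a binary form of degree $d$ is exactly
$\lceil d/2\rceil$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearing denominators does not change any rank, so it is enough to find a
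rational form. We proceed in six steps.

\medskip
\noindent\emph{A family of forms.}
\medskip

Let $e$ be an integer with $d+2-b\le e\le d$, and put $G(z)=\prod_{j=1}^b(z-j)$.
Let $g\in\ZZ[z]$ be monic of degree $e$, with no zero in $\{1,\dots,b\}$, and let
$A\in\ZZ[z]$ be monic of degree $b+e-d-2$. Define
\begin{equation}\label{eq:f}
f=\sum_{j=1}^b w_j\,(x+jy)^d,\qquad w_j=\frac{A(j)}{g(j)\,G'(j)}.
\end{equation}
Then $\lambda_f(P)=\sum_jw_jP(j)$ for $\deg P\le d$. As $\deg A<b$, some $w_j$
is nonzero, and so $f\ne0$. Clearly $G\in f^\perp$. By Lagrange interpolation,
\begin{equation}\label{eq:lag}
\sum_{j=1}^b\frac{Q(j)}{G'(j)}=0\qquad\text{whenever }\deg Q\le b-2.
\end{equation}
Applying this to $Q=AP$ with $\deg P\le d-e$, we get $g\in f^\perp$.

\medskip
\noindent\emph{The case $r=b$.}
\medskip

If $r\le\frac{d+1}2$, take $f=\sum_{j=1}^r(x+jy)^d$. A shorter decomposition
over $\CC$ would give a nontrivial relation among at most $2r-1\le d$ distinct
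powers, which is impossible. If $r\ge\frac{d+2}2$, take \eqref{eq:f} with
$e=d+2-r\ge2$, $g=z^e$ and $A=1$. Then $f^\perp=(v^e,G)$ by
Proposition~\ref{prop:ci}. Its elements of degree less than $r$ are divisible
by $v^2$, so the rank is $r$ over every field.

\medskip
\noindent\emph{The case $r=d-1$, $b=d$, $d\ge5$.}
\medskip

Take $f=x^{d-2}y^2$, whose real and complex ranks are known (see \cite{BCG,CS}).
We recall the argument. Here $f^\perp=(v^3,u^{d-1})$, so all ranks are at least
$d-1$. The form $u^{d-1}-v^{d-1}$ gives rank $d-1$ over a cyclotomic field.
A simply split element of degree $d-1$ is proportional to $\prod_k(u-z_kv)$, where
the first two elementary symmetric functions of the $z_k$ vanish. Then
$\sum z_k^2=0$, so the distinct numbers $z_k$ cannot all be real. Hence
$\rk_\QQ(f)=d$.

\medskip
\noindent\emph{The construction in the remaining cases.}
\medskip

Now $r<b$. Put $e=\min(r,d+2-r)$ and $e'=d+2-e$, so that
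$2\le e\le e'\le b$. If $r>e$, then $e=d+2-r\ge3$, and $e=3$ is the case just
treated. So we are in one of the following situations:
\[
\text{(I)}\quad r=e;\qquad\qquad\text{(II)}\quad r=e'>e\ge4.
\]
For $e'\le t\le b$ choose distinct primes $p_t>b$ with $p_t\equiv3\pmod4$, and let
$N$ be their product. Set
\[
g=(z^2+1)\prod_{k=1}^{e-2}(z+kN)\quad\text{in case (I)},\qquad
g=(z^2+1)\,z^{e-2}\quad\text{in case (II)}.
\]
In both cases $g\equiv(z^2+1)z^{e-2}$ modulo each $p_t$. By the Chinese remainder
theorem there is a monic $A\in\ZZ[z]$ of degree $b-e'=b+e-d-2$ such that
\[
A\equiv z^{t-e'}\prod_{t<j\le b}(z-j)\pmod{p_t}\qquad\text{for }e'\le t\le b.
\]
Let $f$ be the form \eqref{eq:f}.

Fix $t$ and put $p=p_t$. The numbers $g(j)$ and $G'(j)$ are units modulo $p$,
because $p>b$ and $-1$ is not a square modulo $p$. Consider
\[
\gamma_t=(z^2+1)\,z^{d-t},\qquad h_t=\prod_{j=1}^t(z-j).
\]
Since $g\equiv\gamma_tz^{t-e'}$, we find modulo $p$ that
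\[
w_j\equiv\frac1{\gamma_t(j)\,h_t'(j)}\quad(j\le t),\qquad w_j\equiv0\quad(j>t).
\]
Therefore $\bar\lambda\ne0$ and $h_t\in\bar\lambda^\perp$. The identity
\eqref{eq:lag}, written for $h_t$ over $\FF_p$, shows that
$\bar\lambda(\gamma_tP)=0$ for $\deg P\le t-2$, that is,
$\gamma_t\in\bar\lambda^\perp$. These two forms are coprime over $\FF_p$, of
degrees $t$ and $d+2-t$. By Proposition~\ref{prop:ci},
\begin{equation}\label{eq:red}
\bar\lambda^\perp=(\gamma_t,h_t).
\end{equation}
Every element of degree $t-1$ of this ideal is divisible by the irreducible form
$u^2+v^2$, and $h_t$ is simply split. Thus $(\mathrm A_{p_t,t})$ and
$(\mathrm B_{p_t,t})$ hold for all $e'\le t\le b$.

\medskip
\noindent\emph{The cabinet of $f$.}
\medskip

By Lemma~\ref{lem:local}, $\Cab(f)$ contains $e',\dots,b$. By \eqref{eq:f} it
contains nothing larger than $b$.

For $t=e'$ the ideal \eqref{eq:red} has no nonzero element of degree less than
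$e$. The same then holds for $f^\perp$, since a primitive integral element of
$f^\perp$ reduces to a nonzero element of $\bar\lambda^\perp$. Hence $f^\perp$ has
generators of degrees $e$ and $e'$, and $g$ can be taken as the first of them.
It follows that the only possible rank smaller than $e'$ is $e$, and that for
$e<e'$ it occurs exactly over the fields where $g$ is simply split. In case (I)
the form $g$ is simply split over $\QQ(\sqrt{-1})$. In case (II) it has a square
factor. In both cases $\Cab(f)=S_d(r,b)$.

\medskip
\noindent\emph{The tower of fields.}
\medskip

Let $e'\le s\le t\le b$. The elements of $(f^\perp)_t\otimes\QQ_{p_s}$ that are
simply split over $\QQ_{p_s}$ form an open set, by Hensel's lemma. This set is
not empty: multiply the form of degree $s$ given by Lemma~\ref{lem:local}(2) by
$t-s$ suitable linear forms. By weak approximation in the rational vector space
$(f^\perp)_t$, there is a rational form $G_t\in(f^\perp)_t$ that is simply split
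over $\QQ_{p_s}$ for all $e'\le s\le t$. We may take $G_b=G$.

Let $K_t$ be the splitting field of $G_tG_{t+1}\cdots G_b$. These fields are
Galois and nested, and $K_b=\QQ$. We have $\rk_{K_t}(f)\le t$ by
Lemma~\ref{lem:syl}. Since $K_t$ embeds in $\QQ_{p_t}$, equality holds by
Lemma~\ref{lem:local}(1). If $r=e<e'$, we complete the tower with
$K_r=K_{e'}(\sqrt{-1})$.
\end{proof}

\section{A further restriction on cabinets}\label{sec:next}

Not every set allowed by Proposition~\ref{prop:rez} is a cabinet.

\begin{theorem}\label{thm:next}
Let $f\in\CC[x,y]$ have degree $d$ and complex rank $r$, with
$1\le r\le\frac{d+1}2$. If $\Cab(f)\ne\{r\}$, then the second smallest element of
$\Cab(f)$ is $d+2-r$.
\end{theorem}

\begin{remark}
For instance $\{3,d\}$ is never a cabinet when $d\ge5$, although $3+d\ge d+2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
Put $E=E_f$, and let $g,h\in E[u,v]$ generate $f^\perp$, with degrees $e\le e'$.
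We have $r<\frac{d+2}2\le e'$, so a simply split element of $f^\perp$ of degree
$r$ is a multiple of $g$. Hence $g$ is squarefree and $r=e<e'$. The rank over a
field $K\supseteq E$ is $e$ if $g$ splits over $K$, and at least $e'$ otherwise.
By hypothesis $g$ does not split over $E$; in particular $e\ge2$ and $e'\le d$.
It remains to find a field over which some element of $(f^\perp)_{e'}$ is simply
split, while $g$ is not.

\medskip
\noindent\emph{The generic apolar form of degree $e'$.}
\medskip

Let $m=e'-e\ge1$. The linear system $\CC h\oplus g\,\CC[u,v]_m$ has no base points.
It contains $gu^m$ and $gu^{m-1}v$, whose ratio is a coordinate on $\PP^1$. So it
maps $\PP^1$ birationally onto a nondegenerate curve of degree $e'$ in
$\PP^{m+1}$.

For an irreducible nondegenerate complex curve in a projective space of dimension
at least two, the monodromy group of the general hyperplane section is the full
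symmetric group \cite[Chapter~III, \S1]{ACGH}. This group is the Galois group of
the generic section \cite{Ha}. Therefore, if $B$ is the form of degree $m$ with
indeterminate coefficients $\beta=(\beta_0,\dots,\beta_m)$, then $G=h+gB$ is
squarefree and has Galois group $\mathfrak S_{e'}$ over $\CC(\beta)$. Its Galois
group over $L(\beta)$ is then $\mathfrak S_{e'}$ for every field $L$ with
$E\subseteq L\subseteq\CC$.

\medskip
\noindent\emph{Its splitting field.}
\medskip

As $E$ is finitely generated, we can realize $\beta_0,\dots,\beta_m$ as complex
numbers algebraically independent over $E$. Let $M\subset\CC$ be the splitting
field of $G$ over $E(\beta)$, and let $L\neq E$ be the splitting field of $g$ over
$E$. Then
\[
[ML:L(\beta)]=e'!=[M:E(\beta)],
\]
so $M\cap L(\beta)=E(\beta)$. Since $E$ is algebraically closed in $E(\beta)$, the
field $M$ does not contain $L$. Hence $\rk_M(f)=e'=d+2-r$.
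\end{proof}

\begin{corollary}\label{cor:small}
Let $r\le3$ or $r\ge d-1$. The cabinets in degree $d$ with smallest element $r$ are
exactly the sets $S_d(r,b)$ with $(r,b)$ admissible. This describes all the
cabinets in degree $d\le5$.
\end{corollary}

\begin{proof}
For these values of $r$, the set $S_d(r,b)$ has no elements other than $r$, $b$
and, when $r\le\frac{d+1}2$ and $b>r$, the number $d+2-r$. Apply
Proposition~\ref{prop:rez} and Theorems~\ref{thm:main} and~\ref{thm:next}.
\end{proof}

\begin{remark}\label{rem:gaps}
We do not know whether every cabinet is one of the sets $S_d(r,b)$. The first set
that our results leave undecided is $\{4,6\}$, in degree $6$.
\end{remark}

\section{Cabinets of almost all integral forms}\label{sec:random}

The forms of Section~\ref{sec:main} are special, but a positive fraction of their
ranks is already present for a random form. Identify the forms with $a_i\in\ZZ$
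with the points of $\ZZ^{d+1}$. A union of congruence classes has a density in
$\ZZ^{d+1}$, which we regard as a probability.

\begin{theorem}\label{thm:random}
There is a union of congruence classes in $\ZZ^{d+1}$, of density
$1-O(d^{-1/2})$, in which every form $f$ has the following properties:
\begin{enumerate}
\item $\Cab(f)$ contains every integer $t$ with $\frac{d+2}2\le t\le\frac{5d}8$;
\item $\rk_\QQ(f)\ge d-4\sqrt{\log_2d}$.
\end{enumerate}
The implied constant is absolute.
\end{theorem}

\begin{remark}
The general form has complex rank $\lceil\frac{d+1}2\rceil$. By (2), for almost all
integral forms the rank over $\QQ$ is asymptotically twice the complex rank. The
proof of (2) rests on the scarcity of split $p$-adic polynomials, whose exact
proportion is studied in \cite{BGMR}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We may assume that $d$ is large. For (1), we find for each $t$ a prime $p$ such that
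$(\mathrm A_{p,t})$ and $(\mathrm B_{p,t})$ both hold with probability
$1-O(d^{-3/2})$. Then (1) follows from Lemma~\ref{lem:local} and a union bound over
$t$. Note that $\bar\lambda$ is uniformly distributed in $\FF_p^{d+1}$.

\medskip
\noindent\emph{The choice of the prime.}
\medskip

Put $m=d+1-t$ and $n=t-m=2t-d-1\ge1$. The bound $t\le5d/8$ gives $t/n\ge5/2$. Define
$\xi>0$ by $\xi^n=d^2\,t!$. Since $t!\ge(t/3)^t$, we have $\xi\ge(d/6)^{5/2}$.

Every interval $[y-y^{0.525},y]$ with $y$ large contains a prime \cite{BHP}. So there
is a prime $p$ with $\xi\le p\le\xi+\xi^{0.55}$. We have
$(p/\xi)^n\le\exp(d\,\xi^{-0.45})\le2$, because $\xi^{0.45}\ge(d/6)^{9/8}$. Hence
\begin{equation}\label{eq:p}
p\ge(d/6)^{5/2},\qquad d^2\le\frac{p^n}{t!}\le2d^2.
\end{equation}
In particular $t^2/p=O(d^{-1/2})$.

\medskip
\noindent\emph{The condition $(\mathrm A_{p,t})$.}
\medskip

Up to scalars there are $\binom{p+t-1}{t-1}$ split forms of degree $t-1$ over
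$\FF_p$. The multiples of such a form in degree $d$ are a space of dimension $m+1$,
so it lies in $\bar\lambda^\perp$ with probability $p^{-m-1}$. By \eqref{eq:p}, the
condition fails with probability at most
\[
\frac{(p+t)^{t-1}}{(t-1)!}\,p^{-m-1}\le\frac{2t}{p^2}\cdot\frac{p^n}{t!}=O(d^{-2}).
\]

\medskip
\noindent\emph{The condition $(\mathrm B_{p,t})$.}
\medskip

We use the second moment method. For a subset $T\subset\FF_p$ with $t$ elements, let
$W_T$ be the span of the evaluations at the points of $T$. Let $\mathcal E_T$ be the
event that $\bar\lambda$ is a combination of these evaluations with all coefficients
nonzero. This event implies $(\mathrm B_{p,t})$. Let $X$ be the number of events
$\mathcal E_T$ that occur. Then
\[
\EE X=\mu\Bigl(1-\frac1p\Bigr)^t,\qquad\text{where}\quad
\mu=\binom pt p^{-m}\ge\frac{d^2}2 .
\]

Let $T\ne T'$. If $|T\cup T'|\le d+1$, the evaluations at the points of $T\cup T'$
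are linearly independent, so $\mathcal E_T$ and $\mathcal E_{T'}$ are disjoint.
Otherwise $W_T+W_{T'}$ is the whole space, so $W_T\cap W_{T'}$ has codimension $2m$,
and both events occur with probability at most $p^{-2m}$. Hence
$\EE X^2\le\EE X+\mu^2$. By the Cauchy--Schwarz inequality,
\[
\Pr(X>0)\ge\frac{(\EE X)^2}{\EE X^2}
\ge\Bigl(\frac1{\EE X}+\Bigl(1-\frac1p\Bigr)^{-2t}\Bigr)^{-1}=1-O(d^{-3/2}).
\]
This proves (1).

\medskip
\noindent\emph{The rank over $\QQ$.}
\medskip

Now put $m=\lceil4\sqrt{\log_2d}\,\rceil$, $t=d+1-m$ and $j=\lceil m/3\rceil$. If
$\rk_\QQ(f)\le t$, then $f^\perp$ contains a form $G$ of degree $t$ that is split over
$\QQ_2$. Up to scalars, each linear factor of $G$ is $\ell+2\alpha\ell'$, where
$\alpha\in\ZZ_2$ and $(\ell,\ell')$ is one of the pairs $(u,v)$, $(v,u)$, $(u+v,v)$.
A product of $s$ factors of the same type equals
\[
\sum_{k=0}^s2^k\sigma_k\,\ell^{s-k}\ell'^{\,k},\qquad \sigma_0=1,\quad\sigma_k\in\ZZ_2.
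\]
For given $s$, it takes at most $\prod_{k=1}^{j-1}2^{j-k}=2^{j(j-1)/2}$ values modulo
$2^j$. So $G$, normalized in this way, lies in one of at most
$(d+1)^2\,2^{3j(j-1)/2}$ classes modulo $2^j$, and these do not depend on $f$.

Fix one class. As $G$ is nonzero modulo $2$, the $m$ forms $Gu^{m-1-i}v^i$ are
linearly independent modulo $2$. So $\lambda_f$ vanishes on all of them modulo $2^j$
with probability $2^{-jm}$. Since $3(j-1)\le m-1$, the forms with $\rk_\QQ(f)\le t$ lie
in a union of congruence classes of density at most
\[
(d+1)^2\,2^{3j(j-1)/2-jm}\le(d+1)^2\,2^{-m^2/6}=O(d^{-2/3}).
\]
Outside this union $\rk_\QQ(f)\ge d+2-m$, which proves (2).
\end{proof}

\section{Computations}\label{sec:comp}

By Proposition~\ref{prop:rez}, four different ranks require $d\ge7$. We check that
\[
f=x^7+14x^6y+21x^5y^2-105x^4y^3+70x^3y^4-63x^2y^5+7xy^6-4y^7
\]
has cabinet $\{4,5,6,7\}$. Here $(a_0,\dots,a_7)=(1,2,1,-3,2,-3,1,-4)$.

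\medskip
\noindent\emph{Rank $4$.} The kernel of
\[
H_4(\lambda_f)=\begin{pmatrix}
1&2&1&-3&2\\ 2&1&-3&2&-3\\ 1&-3&2&-3&1\\ -3&2&-3&1&-4
\end{pmatrix}
\]
is spanned by $g=u^4+2u^3v+6u^2v^2+uv^3-4v^4$. Being one-dimensional, it leaves no
room for an apolar cubic. The form $g$ is squarefree, since it reduces to
$u(u^3+v^3)$ modulo $2$. Hence $\rk_\CC(f)=4$.

\medskip
\noindent\emph{Rank $7$.} Modulo $2$ the sequence is $(1,0,1,1,0,1,1,0)$, and it
satisfies $a_{i+2}+a_{i+1}+a_i=0$. So $\bar\lambda^\perp$ contains the irreducible form
$u^2+uv+v^2$. It contains no linear form, since a linear generator would divide this
quadratic. The other generator thus has degree $7$, and $(\mathrm A_{2,7})$ holds. Hence
$\rk_\QQ(f)=7$.

\medskip
\noindent\emph{Rank $6$.} Modulo $5$ the sequence is $(1,2,1,2,2,2,1,1)$. It satisfies
$a_{i+3}+a_{i+1}+a_i=0$, as well as $a_5=a_1$ and $a_6=a_2$. Therefore
\[
\bar\lambda^\perp=\bigl(v^3+u^2v+u^3,\ uv(v^4-u^4)\bigr).
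\]
The cubic is irreducible over $\FF_5$ and the sextic is simply split. Thus
$(\mathrm A_{5,6})$ and $(\mathrm B_{5,6})$ hold, and $6\in\Cab(f)$.

\medskip
\noindent\emph{Rank $5$.} This is given by Theorem~\ref{thm:next}, with $r=4$.

\end{document}
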